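\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ann}{\mathrm{ann}}
\newcommand{\wh}{\widehat}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{example}[Thm]{Example}

\title{Random walks on rings and modules via Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ayyer and Steinberg found all the eigenvalues of the coin-toss walk and the affine walk on a finite module $V$ over a finite commutative ring by working out the representation theory of the affine monoid of $V$. We give a short proof of their theorem in its full generality. We write down a basis of Gauss sums in which random addition is diagonal and random multiplication is triangular. Beyond linear algebra, the only result we quote is that the characters of a finite abelian group form a basis for the functions on it.
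\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Markov chains that mix addition with multiplication go back to the work of Chung, Diaconis and Graham~\cite{CDG} on random number generation. They studied the rate of convergence of $X_{n+1}=a_nX_n+b_n$ on $\mathbb Z/p\mathbb Z$, a problem pursued further by Hildebrand~\cite{Hildebrand} and, in higher dimensions, by Hildebrand and McCollum~\cite{HM} among others. Chains that perform just one of the two operations at each step were studied by Bate and Connor~\cite{BC} on $\mathbb Z/m\mathbb Z$, and by Ayyer and Singla~\cite{AyyerSingla} on any finite commutative ring when the summand is uniformly distributed. Ayyer and Steinberg~\cite{AyyerSteinberg} extended both kinds of chain to modules and computed their spectra. The purpose of this note is to prove their theorem directly.

Throughout, $R$ is a finite commutative ring with identity and $V$ is a finite $R$-module. Given a probability $P$ on $V$, a probability $Q$ on $R$ and a number $0\leq\alpha\leq 1$, the two chains on $V$ are as follows.

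\subsection*{Coin-toss walk}
With probability $\alpha$, the state $x$ is replaced by $x+b$, where $b$ is drawn from $P$. Otherwise it is replaced by $ax$, where $a$ is drawn from $Q$.

\subsection*{Affine walk}
The state $x$ is replaced by $ax+b$, where $a$ and $b$ are drawn independently from $Q$ and $P$.

\bigskip
Our notation is essentially that of~\cite{AyyerSteinberg}. We write $U(S)$ for the unit group of a ring $S$; this is the trivial group when $S$ is the zero ring. A function $P$ on $V$ is \emph{constant on associates} if $P(ub)=P(b)$ for all $u\in U(R)$ and $b\in V$. For a finite abelian group $G$, let $\wh G$ be its group of characters, that is, of homomorphisms $G\to U(\mathbb C)$. The rule $(a\chi)(x)=\chi(ax)$ makes $\wh V$ an $R$-module, the \emph{dual module}. For an $R$-module $W$ with annihilator $\ann(W)$, put
\[G_W=U(R/\ann(W)).\]

Here is the theorem to be proved.

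\begin{Thm}[{Ayyer and Steinberg~\cite[Theorem~1.3]{AyyerSteinberg}}]\label{t:main}
Let $P$ be a probability on $V$ that is constant on associates, and let $Q$ be any probability on $R$. Let $\Lambda$ be the set of pairs $(W,\rho)$ in which $W=R\chi$ is a cyclic submodule of $\wh V$ and $\rho\in\wh{G_W}$. For such a pair, put
\[
\wh P(\chi)=\sum_{b\in V}P(b)\chi(b),\qquad
\wh Q_W(\rho)=\sum_{a\in U(R)+\ann(W)}Q(a)\rho(a+\ann(W)).
\]
Then $\wh P(\chi)$ depends only on $W$, and the transition matrices of the coin-toss walk and the affine walk have characteristic polynomials
\[
\prod_{(W,\rho)\in\Lambda}\bigl(t-\alpha\wh P(\chi)-(1-\alpha)\wh Q_W(\rho)\bigr)
\quad\text{and}\quad
\prod_{(W,\rho)\in\Lambda}\bigl(t-\wh P(\chi)\wh Q_W(\rho)\bigr),
\]
respectively.
\end{Thm}

Thus each pair contributes its eigenvalue exactly once, which is the meaning of `multiplicity one' in~\cite{AyyerSteinberg}. Different pairs can contribute the same number, but generically they do not; see Corollary~\ref{c:generic}.

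The only earlier proof of Theorem~\ref{t:main} that we know of is the original one. It classifies the simple modules for the monoid of maps $x\mapsto ax+b$ by Clifford--Munn--Ponizovskii theory. It then finds the composition factors of $\mathbb CV$ using the Mackey decomposition, Frobenius reciprocity and M\"obius inversion, and finally converts an indexing by idempotents into the indexing by $\Lambda$. That representation theory is of independent interest, but we shall need none of it. Instead we attach to each pair $(W,\rho)$, with $W=R\chi$, the Gauss sum
\[
f_{W,\rho}(x)=\sum_{g\in G_W}\rho(g)^{-1}(g\chi)(x),
\]
and check that both transition matrices are triangular with respect to these functions, listed by increasing $|W|$.

The ingredients have all appeared before. Passing to additive characters is the standard first step in bounding the mixing time of an affine walk; see~\cite{CDG} and~\cite[Lemma~2]{HM}. The closest argument to ours is the proof of~\cite[Theorem~2.3]{AyyerSingla}. There Ayyer and Singla triangularize the purely multiplicative walk on $R$ by ordering the principal ideals and using characters of unit groups on their generators. Ayyer and Steinberg themselves observe, after proving their main theorem, that the basis of characters turns multiplication on $V$ into multiplication on $\wh V$~\cite[Proposition~4.8]{AyyerSteinberg}; they use this to restate their result for uniform $P$. Our point is that if the Ayyer--Singla triangularization is carried out on $\wh V$ from the start, then it also diagonalizes the additive step, and the whole theorem follows.

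We illustrate the argument on a ring treated in~\cite[Example~1.6]{AyyerSteinberg}.

\begin{example}
Let $V=R=\mathbb Z/4\mathbb Z$, with $P=(p_0,p_1,p_2,p_1)$ and $Q=(q_0,q_1,q_2,q_3)$. The characters of $V$ are $\chi_k(x)=i^{kx}$, and the Gauss sums are $\chi_0$, $\chi_2$, $\chi_1+\chi_3$ and $\chi_1-\chi_3$. In this basis, random addition is diagonal with entries $1$, $p_0-2p_1+p_2$, $p_0-p_2$, $p_0-p_2$, and random multiplication has matrix
\[
\begin{pmatrix}
1&q_0+q_2&2q_0&0\\
0&q_1+q_3&2q_2&0\\
0&0&q_1+q_3&0\\
0&0&0&q_1-q_3
\end{pmatrix}.
\]
Weighted averages of corresponding diagonal entries give the eigenvalues of the coin-toss walk, and their products give those of the affine walk.
\end{example}

The note is organized as follows. Section~\ref{sec:prelims} contains a fact about units and shows that the Gauss sums form a basis. In Section~\ref{sec:eigen} we prove Theorem~\ref{t:main} and record some consequences.

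\section{Preliminaries on units and characters}
\label{sec:prelims}

\subsection{Units}
The following is a form of the well-known fact that units lift from quotients of a finite ring; compare~\cite[Proposition~3.4]{AyyerSingla}. The use of an idempotent power and its complement is also standard, and occurs in~\cite[Propositions~3.1 and~4.5]{AyyerSteinberg}.

\begin{Prop}\label{p:units}
Let $W$ be an $R$-module. If $a\in R$ and $aW=W$, then $a\in U(R)+\ann(W)$. In particular, every element of $G_W$ is the residue class of a unit of $R$.
\end{Prop}
\begin{proof}
As $R$ is finite, $a^j=a^{j+d}$ for some $j,d\geq 1$, so $e=a^n$ is idempotent for $n=jd$. From $aW=W$ we get $eW=W$, and hence $1-e\in\ann(W)$. Put $u=ae+(1-e)$. Then $u\equiv a$ modulo $\ann(W)$. Since $e(1-e)=0$, we have $u^n=a^ne+(1-e)=1$, so $u$ is a unit. For the last assertion, note that $aW=W$ whenever $a$ is invertible modulo $\ann(W)$.
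\end{proof}

\subsection{A basis of Gauss sums}
The characters of a finite abelian group $G$ form a basis for the space $\mathbb C^G$ of complex functions on $G$; equivalently, the character table of $G$ is an invertible square matrix~\cite[Sections~2.5 and~3.1]{Serre}.

Fix a generator $\chi_W$ of each cyclic submodule $W$ of $\wh V$, and let $E_W\subseteq\mathbb C^V$ be the linear span of those characters $\psi$ with $R\psi=W$. For $\rho\in\wh{G_W}$, define
\[
f_{W,\rho}=\sum_{g\in G_W}\rho(g)^{-1}\,g\chi_W,
\]
where the sum is taken in the vector space $\mathbb C^V$.

\begin{Prop}\label{p:basis}
The generators of $W$ are the characters $g\chi_W$ with $g\in G_W$, each occurring once. The $f_{W,\rho}$ with $\rho\in\wh{G_W}$ form a basis for $E_W$, and the $f_{W,\rho}$ with $(W,\rho)\in\Lambda$ form a basis for $\mathbb C^V$.
\end{Prop}
\begin{proof}
Since $R$ is commutative, $\chi_W$ and $W$ have the same annihilator. So $g\mapsto g\chi_W$ is a module isomorphism $R/\ann(W)\to W$, and the generators of $R/\ann(W)$ are its units. This gives the first claim, and shows that the $g\chi_W$ with $g\in G_W$ form a basis for $E_W$. The second claim follows because the matrix $(\rho(g)^{-1})_{\rho,g}$ is the conjugate of the character table of $G_W$. Finally, $\mathbb C^V=\bigoplus_W E_W$, because $\wh V$ is a basis for $\mathbb C^V$ and each character generates exactly one cyclic submodule.
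\end{proof}

\section{Eigenvalues}
\label{sec:eigen}
Define operators $A$, $D_a$ (for $a\in R$) and $D$ on $\mathbb C^V$ by
\[
(Af)(x)=\sum_{b\in V}P(b)f(x+b),\qquad (D_af)(x)=f(ax),\qquad D=\sum_{a\in R}Q(a)D_a.
\]
These definitions, like those of $\wh P$ and $\wh Q_W$, make sense for arbitrary complex weights, and we work in that generality.

\begin{Thm}\label{t:triangular}
Let $P\colon V\to\mathbb C$ be constant on associates and let $Q\colon R\to\mathbb C$ be arbitrary. List the basis $(f_{W,\rho})$ so that $|W|$ is weakly increasing. With respect to this basis:
\begin{enumerate}
\item $A$ is diagonal, and its entry at $(W,\rho)$ equals $\wh P(\chi)$ for every generator $\chi$ of $W$;
\item $D$ is upper triangular, and its diagonal entry at $(W,\rho)$ is $\wh Q_W(\rho)$.
\end{enumerate}
\end{Thm}
\begin{proof}
For each $\chi\in\wh V$ we have $A\chi=\wh P(\chi)\chi$, since $\chi(x+b)=\chi(x)\chi(b)$. By Propositions~\ref{p:units} and~\ref{p:basis}, every generator of $W$ has the form $u\chi_W$ with $u\in U(R)$, and
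\[
\wh P(u\chi_W)=\sum_{b\in V}P(b)\chi_W(ub)=\sum_{b\in V}P(ub)\chi_W(ub)=\wh P(\chi_W).
\]
So $A$ acts on $E_W$ as this scalar, which proves the first item.

For the second, let $a\in R$ and write $\bar a=a+\ann(W)$. Since $D_a\chi=a\chi$ for every character $\chi$,
\[
D_af_{W,\rho}=\sum_{g\in G_W}\rho(g)^{-1}\,\bar ag\chi_W.
\]
If $a\in U(R)+\ann(W)$, then $\bar a\in G_W$, and substituting $h=\bar ag$ gives $D_af_{W,\rho}=\rho(\bar a)f_{W,\rho}$. If not, then $aW$ is a proper submodule of $W$ by Proposition~\ref{p:units}. Each character $\bar ag\chi_W$ lies in $aW$, and hence in some $E_{W'}$ with $|W'|<|W|$. In this case $D_af_{W,\rho}$ is therefore a combination of earlier basis vectors. Multiplying by $Q(a)$ and summing over $a$ proves the second item.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
A transition matrix $K$ acts on $\mathbb C^V$ by $(Kf)(x)=\sum_yK(x,y)f(y)$, the expected value of $f$ after one step from $x$. For the coin-toss walk this operator is $\alpha A+(1-\alpha)D$. For the affine walk it is $DA$, because
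\[(DAf)(x)=\sum_{a\in R}\sum_{b\in V}Q(a)P(b)f(ax+b).\]
By Theorem~\ref{t:triangular}, $\wh P(\chi)$ depends only on $W=R\chi$, and both operators are upper triangular in the basis $(f_{W,\rho})$. Their diagonal entries at $(W,\rho)$ are $\alpha\wh P(\chi)+(1-\alpha)\wh Q_W(\rho)$ and $\wh P(\chi)\wh Q_W(\rho)$, as required.
\end{proof}

We close with some consequences. The first makes precise the remark in~\cite{AyyerSteinberg} that the transition matrices are generically diagonalizable.

\begin{Cor}\label{c:generic}
Fix $0<\alpha<1$. In the convex polytope of pairs $(P,Q)$ allowed in Theorem~\ref{t:main}, those for which each walk has $|V|$ distinct eigenvalues form a dense open subset.
\end{Cor}
\begin{proof}
The eigenvalues are polynomials in $(P,Q)$. So it is enough, given distinct $(W,\rho),(W',\rho')\in\Lambda$, to find one $(P,Q)$ at which their eigenvalues differ for both walks.

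Suppose that $W\neq W'$. The functions $\sum_{u\in U(R)}u\chi_W$ and $\sum_{u\in U(R)}u\chi_{W'}$ are nonzero elements of $E_W$ and $E_{W'}$, so they differ at some $b\in V$. Let $P$ be the law of $ub$ for $u$ uniform in $U(R)$, and let $Q$ be the point mass at $1$. Then $\wh P(\chi_W)\neq\wh P(\chi_{W'})$, while $\wh Q_W(\rho)=\wh Q_{W'}(\rho')=1$.

If $W=W'$, then by Proposition~\ref{p:units} there is $u\in U(R)$ on whose residue class $\rho$ and $\rho'$ differ. Let $P$ and $Q$ be the point masses at $0$ and $u$. Then $\wh P(\chi_W)=1$ and $\wh Q_W(\rho)\neq\wh Q_W(\rho')$.
\end{proof}

\begin{Rmk}
Theorem~\ref{t:triangular} shows that for any polynomial $p$ in two noncommuting variables, the eigenvalues of $p(A,D)$ are the numbers $p(\wh P(\chi_W),\wh Q_W(\rho))$; compare~\cite[Theorem~4.2]{AyyerSteinberg}. It also covers affine walks in which $a$ and $b$ are dependent, provided that their joint law $\mu$ satisfies $\mu(a,ub)=\mu(a,b)$ for all $u\in U(R)$. The transition operator is then $\sum_aD_aA_a$, where $A_a$ is the operator $A$ for the weights $\mu(a,\cdot)$. It is upper triangular in the same basis, with diagonal entries
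\[
\sum_{a\in U(R)+\ann(W)}\ \sum_{b\in V}\mu(a,b)\rho(a+\ann(W))\chi_W(b).
\]
\end{Rmk}

\end{document}
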